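# Finite generation of Laplacian algebras on compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a compact homogeneous Riemannian manifold, every algebra of representative functions preserved by the Laplacian is finitely generated. This answers a question of Lin, Mendes and Radeschi. These algebras also have rational singularities and satisfy the analogue of Schwarz's theorem on smooth invariants. We extend finite generation to a class of inhomogeneous manifolds, which includes a metric on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.

## 1 Introduction

We investigate the analogue of Hilbert's finiteness theorem for algebras spanned by Laplace eigenfunctions, on compact homogeneous spaces and on certain bundles over them.

The invariants of a compact group of isometries form an algebra preserved by the Laplacian. On round spheres, much of invariant theory depends only on this property. Lytchak and Radeschi [10] showed that the basic polynomials of a singular Riemannian foliation with closed leaves form a finitely generated algebra. Mendes and Radeschi [12, 13] then introduced *Laplacian algebras*, proved their finite generation on spheres, and identified them with manifold submetries.

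Lin, Mendes and Radeschi [9] extended this correspondence to compact normal homogeneous spaces. They asked whether Laplacian algebras on compact homogeneous spaces are finitely generated [9, Question 2]. The question was recalled recently by Greilhuber and Speciel [5].

On the sphere one can follow Hilbert's argument, because the eigenspaces are compatible with a grading of the polynomial ring. A general homogeneous space comes with no such grading, and a single eigenspace may contain several inequivalent representations. We show that no grading is needed:

**Theorem 1.1.** *Let $M$ be a compact connected homogeneous Riemannian manifold and let $A$ be a Laplacian algebra on $M$. Then $A$ is generated by finitely many eigenfunctions $\rho_1,\dots,\rho_m$. Moreover:*

a) *$A\otimes\mathbb C$ has rational singularities, and $A$ is a free module of finite rank over a polynomial subalgebra.*

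b) *Every smooth function that is constant on the level sets of $\rho=(\rho_1,\dots,\rho_m)$ has the form $F\circ\rho$ with $F\in C^\infty(\mathbb R^m)$.*

The metric is not required to be normal, and the level sets of $\rho$ are not required to be connected.

The proof is short. Orthogonal projection makes $A$ a direct summand of the algebra of all eigenfunctions; on spheres this idea is due to [10, 12]. We then replace Hilbert's induction on the degree by a theorem of Hashimoto [7] on pure subalgebras, which does the algebraic work.

The argument applies on any closed manifold whose eigenfunctions span a finitely generated algebra. Such a manifold need not be locally homogeneous: Greilhuber and Speciel [5] found metrics of this kind on $S^7$. We obtain examples in lower dimension and with new topology.

**Theorem 1.2.** *Every Bott manifold has a metric whose eigenfunctions span a finitely generated algebra, and on which every Laplacian algebra is finitely generated. In particular, this holds for $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$, which admits no locally homogeneous metric.*

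Greilhuber and Speciel also ask whether, on an arbitrary closed manifold, the span of the eigenfunctions is finitely generated whenever it is an algebra [5, Open problem 1]. We do not settle that problem.

Section 2 introduces Laplacian algebras, and Section 3 collects the commutative algebra that we need. We prove Theorem 1.1 in Section 4 and Theorem 1.2 in Section 5. Section 6 contains a summary and some remaining questions.

## 2 Laplacian algebras

Throughout, $M$ is a closed connected Riemannian manifold, functions are real-valued, and algebras contain the constants. We write $\Delta$ for the non-negative Laplacian and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The eigenspaces of $\Delta$ are denoted by $E_\lambda$, and the orthogonal projections onto them by $P_\lambda$.

**Definition 2.1.** We denote by
$$\mathcal A(M)=\bigoplus_\lambda E_\lambda\subset C^\infty(M)$$
the space of finite sums of eigenfunctions. A *Laplacian algebra* on $M$ is a subalgebra $A\subset C^\infty(M)$ with $A\subset\mathcal A(M)$ and $\Delta A\subset A$.

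In general $\mathcal A(M)$ is not closed under multiplication. We give a name to the best situation.

**Definition 2.2.** We say that $M$ is *spectrally affine* if $\mathcal A(M)$ is a finitely generated subalgebra of $C^\infty(M)$.

The following elementary facts will be used repeatedly.

**Lemma 2.3.** *Let $W\subset\mathcal A(M)$ be a $\Delta$-invariant subspace.*

a) *A smooth function lies in $\mathcal A(M)$ if and only if it lies in a finite-dimensional $\Delta$-invariant subspace of $C^\infty(M)$.*

b) *We have $P_\lambda W=W\cap E_\lambda$ and $W=\bigoplus_\lambda(W\cap E_\lambda)$.*

c) *Let $f$ be a smooth function in the $L^2$-closure of $W$. Then $f$ is a $C^\infty$-limit of elements of $W$. If moreover $f\in\mathcal A(M)$, then $f\in W$.*

*In particular, if $W$ is dense in $L^2(M)$, then $W=\mathcal A(M)$.*

*Proof.* The restriction of $\Delta$ to a finite-dimensional invariant subspace is symmetric, hence diagonalizable. This gives the non-trivial direction of a).

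For b), write $w\in W$ as $w_1+\dots+w_r$, where the $w_i$ are eigenfunctions with distinct eigenvalues $\lambda_i$. Then
$$w_i=\prod_{j\neq i}\frac{\Delta-\lambda_j}{\lambda_i-\lambda_j}\,w\in W .$$

For c), note that $P_\lambda$ is continuous on $L^2(M)$. By b), it maps $W$ into the finite-dimensional space $W\cap E_\lambda$. Hence $P_\lambda f\in W$ for all $\lambda$. Since $f$ is smooth, the series $\sum_\lambda P_\lambda f$ converges to $f$ in every Sobolev norm, and therefore in $C^\infty(M)$. If $f\in\mathcal A(M)$, the series is a finite sum. ∎

**Remark 2.4.** By Lemma 2.3 b), a finitely generated Laplacian algebra is generated by finitely many eigenfunctions. It suffices to replace each generator by its components.

## 3 Pure subalgebras

We now recall some notions from commutative algebra, together with the two results on which our argument rests.

**Definition 3.1.** Let $A\subset B$ be commutative rings. We say that $A$ is *pure* in $B$ if the natural map $N\to N\otimes_AB$ is injective for every $A$-module $N$. A *Reynolds operator* is an $A$-linear map $\Pi\colon B\to A$ that restricts to the identity on $A$.

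If a Reynolds operator exists, then $A$ is pure in $B$, since $\mathrm{id}_N\otimes\Pi$ is a left inverse of $N\to N\otimes_AB$.

**Theorem 3.2** (Hashimoto [7]). *Let $R$ be a Noetherian ring, $B$ a finitely generated $R$-algebra and $A$ a pure $R$-subalgebra of $B$. Then $A$ is a finitely generated $R$-algebra.*

**Theorem 3.3** (Boutot [3]). *Let $A\subset B$ be a pure inclusion of finitely generated $\mathbb C$-algebras. If $B$ has rational singularities, for instance if it is smooth, then so does $A$. In particular, $A$ is normal and Cohen–Macaulay.*

**Remark 3.4.** Suppose that a compact group $K$ acts on a finitely generated real algebra $B$ by automorphisms, and that $B$ is a union of finite-dimensional continuous representations. Averaging over $K$ is then a Reynolds operator $B\to B^K$. Theorem 3.2 thus contains the classical fact that $B^K$ is finitely generated.

## 4 Compact homogeneous spaces

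We first describe $\mathcal A(M)$ for a homogeneous space. We then construct the Reynolds operator of a Laplacian algebra and deduce the three parts of Theorem 1.1.

### 4.1 Representative functions

Let $M$ be homogeneous and let $G$ be the identity component of its isometry group. Then $G$ is compact and acts transitively, so $M=G/K$ is a real-analytic manifold.

Let $\mathbb R[G]$ be the algebra of representative functions on $G$, that is, of smooth functions whose translates span a finite-dimensional space. We use the following standard facts, see [4, Chapter III].

A faithful orthogonal representation realizes $G$ as a real algebraic set, and $\mathbb R[G]$ consists of the restrictions of polynomials to $G$. The algebra $\mathbb R[G]\otimes\mathbb C$ is the coordinate ring of the complexification $G_{\mathbb C}$. Since $G$ is connected, $G_{\mathbb C}$ is a smooth irreducible affine variety.

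**Proposition 4.1.** *We have $\mathcal A(M)=\mathbb R[G]^K$, where $K$ acts by right translations. In particular, $M$ is spectrally affine and $\mathcal A(M)$ is an integral domain of real-analytic functions.*

*Proof.* Each $E_\lambda$ is finite-dimensional and $G$-invariant, so it consists of representative functions.

Conversely, by the Peter–Weyl theorem, $\mathbb R[G]^K$ is the direct sum of the $G$-isotypic components of $C^\infty(M)$, and each of these is finite-dimensional. The Laplacian commutes with $G$, so it preserves them. By Lemma 2.3 a) they lie in $\mathcal A(M)$.

Finite generation follows from Remark 3.4. The last assertion holds because $\mathbb R[G]$ is an integral domain of real-analytic functions. ∎

Thus the Laplacian algebras on $M$ are exactly the $\Delta$-invariant algebras of representative functions. These are the algebras considered in [9].

### 4.2 The Reynolds operator

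In this subsection $M$ need not be homogeneous.

**Proposition 4.2.** *Suppose that $\mathcal A(M)$ is an algebra, and let $A$ be a Laplacian algebra on $M$. Then there is a Reynolds operator $\Pi\colon\mathcal A(M)\to A$ such that $f-\Pi f$ is orthogonal to $A$ for every $f\in\mathcal A(M)$.*

*Proof.* On each $E_\lambda$, define $\Pi$ to be the orthogonal projection onto $A\cap E_\lambda$, and extend linearly. By Lemma 2.3 b), $A$ is the sum of the spaces $A\cap E_\lambda$. Distinct eigenspaces are orthogonal. Hence $\Pi$ is the identity on $A$, and $f-\Pi f\perp A$ for all $f\in\mathcal A(M)$.

It remains to check $A$-linearity. Let $a,b\in A$ and $f\in\mathcal A(M)$. Then $af\in\mathcal A(M)$ and $ab\in A$, so
$$\langle \Pi(af)-a\,\Pi f,\;b\rangle=\langle af-a\,\Pi f,\;b\rangle=\langle f-\Pi f,\;ab\rangle=0 .$$
The function $\Pi(af)-a\,\Pi f$ belongs to $A$. Choosing it as $b$ shows that it vanishes. ∎

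**Theorem 4.3.** *On a spectrally affine manifold, every Laplacian algebra is generated by finitely many eigenfunctions.*

*Proof.* By Proposition 4.2, a Laplacian algebra is a pure subalgebra of the finitely generated $\mathbb R$-algebra $\mathcal A(M)$. Apply Theorem 3.2 with $R=\mathbb R$, and then Remark 2.4. ∎

Together with Proposition 4.1, this proves the first assertion of Theorem 1.1.

**Remark 4.4.** The statement fails for indefinite homogeneous metrics, whose eigenspaces can be infinite-dimensional. On $T^4$, consider the operator $\partial_{x_1}\partial_{y_1}+\partial_{x_2}\partial_{y_2}$ and put $u=\cos x_1$, $v=\cos x_2$. The algebra $\mathbb R+u\,\mathbb R[u,v]$ consists of representative functions and is annihilated by this operator. It is not finitely generated, because the monomials $uv^j$ are linearly independent modulo the square of the ideal $u\,\mathbb R[u,v]$.

### 4.3 Algebraic structure

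For the rest of the section, $M=G/K$ is homogeneous and $A$ is a Laplacian algebra on $M$. We fix eigenfunctions $\rho_1,\dots,\rho_m$ generating $A$ and write $\rho=(\rho_1,\dots,\rho_m)$.

The set $\rho(M)\subset\mathbb R^m$ is the image of the algebraic set $G$ under a polynomial map. It is therefore semialgebraic, by the Tarski–Seidenberg theorem.

**Proposition 4.5.** *The algebra $A\otimes\mathbb C$ has rational singularities. Moreover, if $d=\dim\rho(M)$, there are algebraically independent $\theta_1,\dots,\theta_d\in A$ such that $A$ is a free $\mathbb R[\theta_1,\dots,\theta_d]$-module of finite rank.*

*Proof.* Averaging over $K$ and then applying $\Pi$ gives a Reynolds operator $\mathbb R[G]\to A$. After complexification, $A\otimes\mathbb C$ is a finitely generated pure subalgebra of the smooth algebra $\mathbb R[G]\otimes\mathbb C$. By Theorem 3.3 it has rational singularities. The Cohen–Macaulay property descends along the faithfully flat extension $A\to A\otimes\mathbb C$, so $A$ is a Cohen–Macaulay domain.

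The algebra $A$ is the coordinate ring of the Zariski closure of $\rho(M)$. A semialgebraic set has the same dimension as its Zariski closure, so $A$ has Krull dimension $d$. By Noether normalization, $A$ is finite over a polynomial subalgebra $S=\mathbb R[\theta_1,\dots,\theta_d]$.

Since $S$ is normal and $A$ is a domain, every prime of $A$ has the same height as its contraction to $S$. Hence $A$ is a maximal Cohen–Macaulay $S$-module. It is projective by the Auslander–Buchsbaum formula, and free by the Quillen–Suslin theorem. ∎

This proves Theorem 1.1 a). We also obtain the counterpart of the finiteness theorem for modules of covariants.

**Proposition 4.6.** *Every $A$-submodule $W\subset\mathcal A(M)$ of finite rank is finitely generated.*

*Proof.* Let $w_1,\dots,w_r$ be a maximal $A$-linearly independent subset of $W$. Consider the $A$-linear map
$$W\to A^r,\qquad w\mapsto\big(\Pi(ww_1),\dots,\Pi(ww_r)\big).$$
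Suppose that $w$ lies in its kernel. By maximality, $aw=\sum_i a_iw_i$ for some $a,a_i\in A$ with $a\neq0$. Then
$$a\,\Pi(w^2)=\sum_i a_i\,\Pi(ww_i)=0 .$$
As $A$ is a domain, $\Pi(w^2)=0$. Since $1\in A$, we get $\langle w,w\rangle=\langle\Pi(w^2),1\rangle=0$, so $w=0$.

Thus $W$ embeds in $A^r$. The claim follows because $A$ is Noetherian by Theorem 4.3. ∎

### 4.4 Smooth basic functions

For compact linear groups, Schwarz [14] proved that smooth invariants are smooth functions of the polynomial ones. Mendes and Radeschi [11] extended this to singular Riemannian foliations by means of a slice theorem. In our setting we combine Theorem 4.3 with the following result.

**Theorem 4.7** (Bierstone–Milman [2]). *Let $N$ be a real-analytic manifold and $\rho\colon N\to\mathbb R^m$ a proper real-analytic map with semialgebraic image. Then $\rho^*C^\infty(\mathbb R^m)$ is closed in $C^\infty(N)$.*

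**Proposition 4.8.** *Let $f\in C^\infty(M)$ be constant on the level sets of $\rho$. Then $f=F\circ\rho$ for some $F\in C^\infty(\mathbb R^m)$. If $f\in\mathcal A(M)$, then $F$ can be chosen to be a polynomial.*

*Proof.* Since $M$ is compact, $\rho\colon M\to\rho(M)$ is a quotient map. Hence $f$ descends to a continuous function on $\rho(M)$. By the Stone–Weierstrass theorem, $f$ is a uniform limit of polynomials in $\rho$, so it lies in the $L^2$-closure of $A$.

By Lemma 2.3 c), $f$ is a $C^\infty$-limit of elements of $A$. Since the $\rho_i$ generate $A$, we have $A\subset\rho^*C^\infty(\mathbb R^m)$. The map $\rho$ is real-analytic and proper, with semialgebraic image. Theorem 4.7 therefore gives $f\in\rho^*C^\infty(\mathbb R^m)$.

If $f\in\mathcal A(M)$, then Lemma 2.3 c) gives $f\in A$ directly. ∎

This completes the proof of Theorem 1.1.

Recall that a *manifold submetry* is a map onto a metric space that sends closed balls onto closed balls of the same radius, and whose fibres are smooth submanifolds. The leaf space projection of a singular Riemannian foliation with closed leaves is an example.

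**Corollary 4.9.** *Let $\sigma\colon M\to X$ be a manifold submetry from a compact normal homogeneous space. There are finitely many eigenfunctions $\rho_1,\dots,\rho_m$ whose common level sets are the fibres of $\sigma$, with the following property. Every representative function constant on the fibres is a polynomial in the $\rho_i$, and every smooth function constant on the fibres is a smooth function of them.*

*Proof.* By the main result of [9], the representative functions that are constant on the fibres of $\sigma$ form a Laplacian algebra that separates the fibres. Apply Theorem 1.1 to this algebra. ∎

## 5 Inhomogeneous manifolds

Theorem 4.3 holds on every spectrally affine manifold. We now show that this class is preserved by two standard constructions, and we use the second to prove Theorem 1.2.

### 5.1 Submersions with minimal fibres

**Proposition 5.1.** *Let $\pi\colon M\to N$ be a Riemannian submersion with minimal fibres, for instance a Riemannian covering. If $M$ is spectrally affine, then so is $N$.*

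*Proof.* Since the fibres are minimal, $\pi^*$ intertwines the two Laplacians [17]. It is also injective. Lemma 2.3 a) then gives
$$\pi^*\mathcal A(N)=\mathcal A(M)\cap\pi^*C^\infty(N).$$
The right-hand side is an intersection of $\Delta$-invariant algebras, so it is a Laplacian algebra on $M$. By Theorem 4.3 it is finitely generated, and hence so is $\mathcal A(N)$. ∎

No symmetry of $\pi$ is assumed here.

### 5.2 Connection metrics

Let $G$ be a compact connected Lie group with a bi-invariant metric. Let $K$ be a closed subgroup, and let $\mathfrak m$ be the orthogonal complement of its Lie algebra. Suppose that $K$ acts isometrically on a closed connected Riemannian manifold $F$. We form the associated bundle
$$M=G\times_KF=(G\times F)/K,\qquad k\cdot(g,y)=(gk^{-1},ky).$$

**Definition 5.2.** The tangent space of $M$ at $[g,y]$ is the direct sum of the images of $g\mathfrak m$ and $T_yF$. The *connection metric* makes these summands orthogonal and restricts to the given inner product on each of them.

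By a theorem of Vilms [16], the projection $M\to G/K$ is a Riemannian submersion onto the normal homogeneous space $G/K$. Its fibres are totally geodesic and isometric to $F$.

We identify $C^\infty(M)$ with $C^\infty(G\times F)^K$. Let $X_1,\dots,X_r$ be an orthonormal basis of $\mathfrak m$, regarded as left-invariant vector fields on $G$. The next lemma is the splitting of the Laplacian into horizontal and vertical parts from [1], written out for our case.

**Lemma 5.3.** *The Laplacian of the connection metric is the restriction to $K$-invariant functions of*
$$D=-\sum_{i=1}^rX_i^2+\Delta_F .$$

*Proof.* The curves $t\mapsto[g\exp(tX_i),y]$ are horizontal lifts of geodesics of $G/K$, so they are geodesics of $M$. If $\gamma$ is a geodesic of $F$ through $y$, then $t\mapsto[g,\gamma(t)]$ is also a geodesic of $M$, because the fibres are totally geodesic.

The initial velocities of curves of these two types include an orthonormal basis of $T_{[g,y]}M$. Summing the second derivatives of a function along them gives the formula. ∎

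**Theorem 5.4.** *If $F$ is spectrally affine, then so is $M=G\times_KF$ with the connection metric, and*
$$\mathcal A(M)=\big(\mathbb R[G]\otimes\mathcal A(F)\big)^K .$$

*Proof.* Put $B=\mathbb R[G]\otimes\mathcal A(F)$. This is a finitely generated algebra of functions on $G\times F$. It is the union of the finite-dimensional spaces $U\otimes V$, where $U\subset\mathbb R[G]$ is a finite-dimensional subspace invariant under left and right translations, and $V$ is a finite sum of eigenspaces of $F$.

Each $U\otimes V$ is preserved by $K$ and by $D$. The operator $D$ commutes with $K$, because $\sum_iX_i\otimes X_i$ is $\operatorname{Ad}(K)$-invariant and $K$ acts on $F$ by isometries. Hence $B^K$ is a union of finite-dimensional $D$-invariant subspaces. By Lemmas 5.3 and 2.3 a), $B^K$ is a $\Delta$-invariant subspace of $\mathcal A(M)$.

The spaces $\mathbb R[G]$ and $\mathcal A(F)$ are uniformly dense in $C^0(G)$ and $C^0(F)$. Therefore $B$ is uniformly dense in $C^0(G\times F)$. Averaging over $K$ shows that $B^K$ is uniformly dense in $C^0(M)$. Lemma 2.3 now gives $B^K=\mathcal A(M)$, and this algebra is finitely generated by Remark 3.4. ∎

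### 5.3 Bott manifolds

**Definition 5.5** (see [6]). Fix integers $a_{ij}$ for $1\le i<j\le n$. Let $T^n$ act on $(S^3)^n\subset(\mathbb C^2)^n$ by
$$t\cdot(z_j,w_j)_{j=1}^n=\Big(t_jz_j,\;t_j\prod_{i<j}t_i^{a_{ij}}\,w_j\Big)_{j=1}^n .$$
This action is free, and the quotient is a *Bott manifold* of dimension $2n$. Rotating the coordinates $w_1,\dots,w_n$ defines an action of an $n$-torus on the quotient, which we call the *standard torus*.

**Theorem 5.6.** *Every Bott manifold has a spectrally affine metric that is invariant under the standard torus.*

*Proof.* We use induction on $n$. For $n=1$, take the round metric on $S^2$.

For $n>1$, let $F$ be the Bott manifold defined by the integers $a_{ij}$ with $i\ge2$. Equip it with the metric given by the induction hypothesis. Identify the first factor $S^3$ with $\mathrm{SU}(2)$ by taking the first column of a matrix. The Hopf action then becomes right multiplication by the diagonal subgroup $K\cong\mathrm U(1)$.

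Dividing first by $t_2,\dots,t_n$ and then by $t_1$, we find
$$M=\mathrm{SU}(2)\times_KF ,$$
where $K$ acts on $F$ through a homomorphism into the standard torus of $F$. This action is isometric. By Theorem 5.4, the connection metric on $M$ is spectrally affine.

It remains to check invariance. The standard torus of $F$ commutes with $K$, so it acts on $M$ by isometries. This accounts for the rotations of $w_2,\dots,w_n$.

The rotation $(z_1,w_1)\mapsto(z_1,s^2w_1)$ corresponds to the map
$$g\mapsto\operatorname{diag}(s^{-1},s)\,g\,\operatorname{diag}(s,s^{-1})$$
of $\mathrm{SU}(2)$. On $M$, this is a left translation composed with an element of the standard torus of $F$. It is therefore an isometry. ∎

*Proof of Theorem 1.2.* The first assertion follows from Theorems 5.6 and 4.3.

For $n=2$ and $a_{12}=1$, the Bott manifold is the non-trivial $S^2$-bundle over $S^2$, which is $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. A locally homogeneous metric on a closed simply connected manifold is homogeneous [15]. The closed simply connected homogeneous $4$-manifolds are diffeomorphic to $S^4$, $\mathbb{CP}^2$ or $S^2\times S^2$ [8]. None of these has an odd intersection form of rank two. ∎

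**Remark 5.7.** The metrics of [5] on $S^7$ share an eigenbasis with the round metric. They are therefore spectrally affine, and Theorem 4.3 applies to them as well. Those examples live on a manifold that also carries homogeneous metrics. Theorem 1.2 shows that closure of $\mathcal A(M)$ under multiplication does not even force $M$ to be homotopy equivalent to a closed locally homogeneous manifold of the same dimension.

## 6 Conclusion and outlook

We have shown that Laplacian algebras on compact homogeneous spaces share three basic properties of rings of invariants. They are finitely generated, they have rational singularities, and their generators account for all smooth basic functions. Finite generation extends to all spectrally affine manifolds. This class is preserved by Riemannian submersions with minimal fibres and by the formation of associated bundles over normal homogeneous spaces.

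Two questions remain. First, our proof gives no bound on the number of generators or on their eigenvalues. It would be interesting to find such a bound in terms of the geometry of $M$ and of the quotient $\rho(M)$.

Second, Theorem 4.3 needs $\mathcal A(M)$ itself to be finitely generated. Whether this follows from closure under multiplication alone is the problem of Greilhuber and Speciel mentioned in the introduction. By Proposition 5.1 and Theorem 5.4, no counterexample can be built from compact homogeneous spaces using the two constructions of Section 5.
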